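\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{open}{Open Problem}

\title[A sharp condition for multiplicity]{A sharp condition for multiplicity in elliptic problems with quadratic growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study divergence-form equations with measurable coefficients, a positive definite quadratic gradient term, and a non-coercive zero order coefficient $c$ which may change sign. We prove that two bounded solutions exist if and only if a strict supersolution exists, provided $|c|^{N/2}k^{N/2-1}$ is integrable, where $k$ is the quasihyperbolic distance. This condition always holds in Lipschitz and John domains. The exponent $N/2-1$ cannot be lowered. In particular, the multiplicity theorem of Jeanjean and Sirakov does not extend to variable gradient coefficients in arbitrary bounded domains.
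\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the number of bounded solutions of Dirichlet problems whose model is
\begin{equation}\label{model}
-\Delta u=c(x)u+\mu(x)|\nabla u|^2+f(x),\qquad u\in H^1_0(\Omega),
\end{equation}
where $\Omega\subset\R^N$, $N\ge3$, is a bounded domain and $c,f\in L^p(\Omega)$, $p>N/2$. Jeanjean and Sirakov \cite[Theorem 2]{JS} proved that \eqref{model} has two bounded solutions if $\mu$ is a nonzero constant, $c\gneqq0$, and $c,f$ are small. Their theorem holds in every bounded domain, and the smallness threshold depends on $\Omega$ only through its measure. The proof is variational, and they asked \cite[Open Problem 1]{JS} what happens when $0<\mu_1\le\mu(x)\le\mu_2$.

Positive answers were given in \cite{ACJT,DJ,So,DFJ,NS,RS}. All of them rest on a priori bounds, and all need a smooth boundary. They also need $c\ge0$, or a positive distance between the supports of $c^+$ and $c^-$.

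We remove these restrictions, and replace the smallness of the data by a necessary and sufficient condition. However, some restriction on the domain has to remain. We show that {\it for variable $\mu$ the second solution exists under a weak integral condition linking $c$ to the geometry of $\Omega$, and may cease to exist if the exponent in this condition is lowered}.

The results are stated and compared with the literature in Section \ref{main}, and the method is described in Section \ref{frame}. Sections \ref{first}--\ref{proofs} prove the positive results and Section \ref{example} constructs the counterexample. Section \ref{final} lists some open questions.

\section{Main Results}\label{main}

Let $\Omega\subset\R^N$, $N\ge3$, be a bounded connected open set. We consider
\begin{equation}\label{P}
-\mathrm{div}(A(x)\nabla u)=c(x)u+M(x)\nabla u\cdot\nabla u+f(x),\qquad u\in H^1_0(\Omega)\cap L^\infty(\Omega),
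\end{equation}
under the standing hypothesis
$$
\mathbf{(H1)}\quad\left\{\begin{array}{l}
A,M\mbox{ are measurable symmetric matrices},\\[2pt]
\lambda I\le A\le\Lambda I,\quad \mu_1A\le M\le\mu_2A,\quad\mbox{with }\lambda,\Lambda,\mu_1,\mu_2>0,\\[2pt]
c,f\in L^p(\Omega)\mbox{ for some }p\in(N/2,\infty),\quad\mbox{and }c^+\not\equiv0 .
\end{array}\right.
$$
A negative definite $M$ is covered by changing $u$ into $-u$. A {\it supersolution} is a function $\beta\in H^1(\Omega)\cap L^\infty(\Omega)$ with $\beta^-\in H^1_0(\Omega)$ which satisfies the equation with $\ge$ in place of $=$. We call it {\it strict} if it is not a solution of \eqref{P}.

Fix $x_0\in\Omega$ and let $d(x)=\dist(x,\partial\Omega)$. The quasihyperbolic distance from $x_0$ to $x$ is
$$
k(x)=\inf_\gamma\int_\gamma\frac{ds}{d},
$$
the infimum being over the rectifiable curves which join $x_0$ to $x$ in $\Omega$. Our second hypothesis, which does not depend on $x_0$, is
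$$
\mathbf{(H2)}\qquad\int_\Omega|c|^{\frac N2}\,k^{\frac N2-1}\,dx<\infty .
$$

\begin{theorem}\label{t1}
Assume (H1) and (H2). Then \eqref{P} has at least two solutions if and only if it has a strict supersolution.
\end{theorem}

\begin{remark}
By H\"older's inequality, (H2) holds for every $c\in L^p(\Omega)$ if $k\in L^{q^*}(\Omega)$, where
$$
q^*=q^*(p)=\frac{p(N-2)}{2p-N},\qquad q^*(\infty)=\frac{N-2}2 .
$$
In John domains, and so in Lipschitz domains, $k\in L^q(\Omega)$ for all $q<\infty$ \cite{St,SS}. In these domains (H2) is therefore no restriction. It also holds in every domain if $c$ has compact support.
\end{remark}

Strict supersolutions are easy to find, and we obtain the following explicit form of Theorem \ref{t1}. Here $C_N$ is the best constant in $C_N\|v\|_{2N/(N-2)}^2\le\|\nabla v\|_2^2$.

\begin{theorem}\label{t2}
Assume (H1) and (H2). Then \eqref{P} has at least two solutions in each of the following cases.
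\begin{itemize}
\item[(i)] $\mu_2\|f^+\|_{N/2}<\lambda C_N$ and $\|c^+\|_p<\overline c$, where $\overline c>0$ depends only on $N$, $p$, $\lambda$, $\mu_2$, $|\Omega|$, $\|f^+\|_{N/2}$ and $\|f^+\|_p$.
\item[(ii)] $f\lneqq0$.
\item[(iii)] $f\gneqq0$, and \eqref{P} with $\gamma c^+-c^-$ in place of $c$ has a nonnegative solution for some $\gamma>1$.
\end{itemize}
\end{theorem}

\begin{remark}
No smallness of $c^-$ or $f^-$ is required in (i). For the family $\gamma c^+-c^-$, case (iii) gives two solutions for every $\gamma>0$ below the extremal value for nonnegative solutions.
\end{remark}

Our next result shows that neither the exponent of $k$ in (H2) nor the exponent $q^*(p)$ can be lowered, even for the model equation.

\begin{theorem}\label{t3}
Let $N\ge3$, $N/2<p\le\infty$, $0<q<q^*(p)$ and $\eta>0$. There exist a bounded domain $\Omega\subset\R^N$ and positive functions $c,\mu\in C^\infty(\Omega)$, with
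$$
|\Omega|=1,\qquad\|c\|_p<\eta,\qquad\|\mu-1\|_\infty<\eta,\qquad k\in L^q(\Omega),
$$
$$
\int_\Omega c^{\frac N2}k^s\,dx<\infty\quad\mbox{for all }\ 0\le s<\frac N2-1,
$$
such that $u=0$ is the only bounded solution of
\begin{equation}\label{hom}
-\Delta u=c(x)u+\mu(x)|\nabla u|^2,\qquad u\in H^1_0(\Omega).
\end{equation}
If $p=\infty$, then $c$ can be taken constant.
\end{theorem}

\begin{remark}
For small $\eta$, problem \eqref{hom} has a strict supersolution, by the proof of Theorem~\ref{t2}(i). Moreover, with the same $\Omega$ and $c$ but with $\mu\equiv1$ it has two solutions, by \cite{JS}. So if smallness is measured as in \cite[Theorem 2]{JS}, the answer to \cite[Open Problem 1]{JS} is yes under (H2), and no in general. Theorem \ref{t3} does not exclude thresholds which depend on the shape of $\Omega$ and $c$.
\end{remark}

Theorem \ref{t1} is proved without an a priori upper bound. We obtain such a bound when the exponent in (H2) is raised by one, which is again no restriction in John domains.

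\begin{theorem}\label{t4}
Assume (H1) and $ck\in L^{N/2}(\Omega)$. Then the set of solutions of \eqref{P} is bounded in $L^\infty(\Omega)$.
\end{theorem}

We now describe the earlier work. For constant $\mu$, the variational method of \cite{JS} was extended to sign-changing $c$ by Jeanjean and Ramos Quoirin \cite{JR} and by De Coster and Fern\'andez \cite{DF}.

For variable $\mu\ge\mu_1>0$ and $c\gneqq0$, multiplicity in smooth domains is due to Arcoya, De Coster, Jeanjean and Tanaka \cite{ACJT} when $f\gneqq0$. De Coster and Jeanjean \cite{DJ} treated other source terms and the whole range of the parameter, for $p>N$. Nornberg and Sirakov \cite{NS} obtained corresponding results for fully nonlinear equations.

Closest to our setting are \cite{DFJ} and \cite{RS}. De Coster, Fern\'andez and Jeanjean \cite{DFJ} prove a priori bounds for \eqref{model}, and multiplicity for small $c^+$, in $C^{1,1}$ domains. They assume that $c^-$ vanishes in a neighbourhood of the support of $c^+$. Under the same separation condition, Rend\'on and Soares \cite{RS} study \eqref{P} with $p>N$, Dini continuous $A$ and a $C^{1,\mathrm{Dini}}$ boundary. Both papers use a boundary weak Harnack inequality. Thus Theorems \ref{t1}, \ref{t2} and \ref{t4} go beyond these works already for the Laplacian in a ball. On the other hand, Souplet \cite{So} allows $\mu$ to vanish, and \cite{DFJ} allows it to change sign away from the support of $c^+$. We do not consider these cases. We know of no earlier result of the type of Theorem \ref{t3}.

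\medskip
\begin{center}\textbf{Notation.}\end{center}
\begin{enumerate}{\small
\item $X=H^1_0(\Omega)\cap L^\infty(\Omega)$ and $Y=H^1(\Omega)\cap L^\infty(\Omega)$. Suprema and infima are essential, $u_B$ is the mean of $u$ over $B$, and $2^*=2N/(N-2)$.
\item $Lu=\mathrm{div}(A\nabla u)$, $Q(\xi)=M(x)\xi\cdot\xi$ and $\cN[u]=-Lu-Q(\nabla u)$. Differential inequalities are tested with nonnegative elements of $X$. They can therefore be multiplied by nonnegative elements of $Y$.
\item $a=1+|c|+|f|\in L^p(\Omega)$.
\item The value of the constant $C$ may change at each occurrence.}
\end{enumerate}

\section{Discussion and outline of the proofs}\label{frame}

As in \cite{ACJT,DJ}, we use the Leray--Schauder degree. A strict supersolution gives an open set of degree one. We then add a source $\tau\chi$ to the equation, with $\chi$ the characteristic function of a ball, and increase $\tau$. If some larger bounded open set has no solution on its boundary for any $\tau\ge0$, its degree is zero and a second solution exists. Usually this set is a ball given by an a priori bound. Here it has the form $\{u<\psi\}$, and the barrier $\psi$ is built from the solutions themselves.

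The exponent in (H2) comes from the following heuristic count. A solution can reach a large height $R$ only where $k\gtrsim R$. A region can sustain a peak of this height only if the integral of $|c|^{N/2}$ over it is at least of order $R^{-N/2}$. By (H2), for suitable large $R$ there is room for only $o(R/\ln R)$ such regions. We construct one approximate supersolution $\Psi$ which essentially dominates all solutions of height at most $R$, with an error $O(\ln R)$. There are about $R/\ln R$ bands of values of $\Psi$ of width comparable to this error, so on one of them the zero order term is negligible. Across that band we can join $\Psi$ to a constant, and this produces the barrier.

The counterexample is a thin tube along which the height required for a peak grows slowly. A non-constant periodic $\mu$ creates an effective drift towards the thin end. Every peak then forces a higher one further along the tube, so no bounded nontrivial solution exists. For constant $\mu$ this drift vanishes.

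Several ingredients are classical. The exponential change of unknown is used as in \cite{JS}. Comparison by convexity is a standard device, see for instance \cite{BP}. The local estimates follow Moser's logarithmic method, and the use of $k$ to propagate mean oscillation bounds is familiar from \cite{St,SS,Li}. The choice of $\Psi$ borrows the idea of log-optimal portfolios \cite{BC}.

\section{The fixed point formulation and the first solution}\label{first}

We shall often use the identity
\begin{equation}\label{conv}
\cN[v+s(u-v)]=s\cN[u]+(1-s)\cN[v]+s(1-s)Q(\nabla u-\nabla v),
\end{equation}
in which the last term is nonpositive for $s\ge1$.

We also need two linear facts \cite[Chapter 8]{GT}, \cite{Tr}. First, $H^1_0$ solutions of $-Lv=h_1v+h_2$ with $h_i\in L^p$ are bounded. Second, $\|v\|_\infty\le C\|Lv\|_r$ for $v\in H^1_0(\Omega)$ and $r>N/2$. Fix $r\in(N/2,p)$ and set $\vartheta=1/r-1/p$. If $v\in X$, $z\in L^\infty(\Omega)$ and $-Lv=h(1+z)$, then H\"older's inequality gives
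\begin{equation}\label{lin}
\|v\|_\infty\le C\|h\|_p\big(1+\|z\|_1^{\vartheta}\|z\|_\infty^{1-\vartheta}\big).
\end{equation}

\begin{lemma}\label{sup}
Let $0\le h\in L^p(\Omega)$ satisfy $\mu_2\|h\|_{N/2}\le(1-\delta)\lambda C_N$, with $\delta>0$. There is $C=C(N,p,\lambda,\mu_2,|\Omega|,\delta)$ such that the following holds.
\begin{itemize}
\item[(i)] There exists $\zeta\in X$ with $\cN[\zeta]\ge h$ and $0\le\zeta\le C\ln(1+\|h\|_p)$.
\item[(ii)] Let $w\in Y$, $l\in\R$ and $(w-l)^+\in H^1_0(\Omega)$. If $\cN[w]\le g\in L^1(\Omega)$ and $g\le h$ on $\{w>l\}$, then $w\le l+C\ln(1+\|h\|_p)$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $-L-\mu_2h$ is coercive on $H^1_0(\Omega)$. Hence $-Lv=\mu_2h(1+v)$ has a solution $v\in X$, with $v\ge0$ and $\|v\|_1\le C$. By \eqref{lin} and Young's inequality, $\|v\|_\infty\le C(\|h\|_p+\|h\|_p^{1/\vartheta})$. The function $\zeta=\mu_2^{-1}\ln(1+v)$ satisfies $-L\zeta=h+\mu_2A\nabla\zeta\cdot\nabla\zeta$, which proves (i).

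In (ii), $V=e^{\mu_2(w-l)}-1$ satisfies $-LV\le\mu_2g(1+V)$. Subtract the equation for $v$ and test with $(V-v)^+\in X$, which vanishes outside $\{w>l\}$. Coercivity gives $V\le v$, that is, $w\le l+\zeta$.
\end{proof}

The next lemma is a version, for our setting, of the lower bound in \cite{DJ}.

\begin{lemma}\label{low}
Let $0\le h\in L^p(\Omega)$. The functions $u\in X$ with $\cN[u]\ge-h(1+|u|)$ are uniformly bounded from below.
\end{lemma}

\begin{proof}
Test with $z=u^-$ and apply the Sobolev inequality to $z^{3/2}$. We get
$$
\|z\|_{3N/(N-2)}^3\le C\int_\Omega z|\nabla z|^2\le C\int_\Omega h(z+z^2)\le C(1+\|z\|_{2^*}^2),
$$
so $\|z\|_1\le C$. Let $v\in X$ solve $-Lv=h(1+z)$. Then $v\ge0$, and testing with $(-u-v)^+$ shows that $z\le v$. Now \eqref{lin} bounds $\|z\|_\infty$.
\end{proof}

\begin{lemma}\label{S}
For each $g\in L^\infty(\Omega)$ there is a unique $u=Sg\in X$ with $\cN[u]+au=ag$. The map $S:L^\infty(\Omega)\to L^\infty(\Omega)$ is continuous and compact. If $\beta\in Y$, $\beta^-\in H^1_0(\Omega)$, $g'\in L^\infty(\Omega)$ and $\cN[\beta]+a\beta\ge ag'$, then
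\begin{equation}\label{comp}
Sg\le\beta+\|(g-g')^+\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Theorem 3.1]{BMP}, an equation $-Lu=H(x,u,\nabla u)$ with a Carath\'eodory function satisfying $|H|\le C(1+|u|)(a+|\nabla u|^2)$ has a solution in $X$ between any ordered sub- and supersolution in $Y$. We apply this to the constants $\pm\|g\|_\infty$, and find a solution $u$ with $|u|\le\|g\|_\infty$.

Let $u$ be any solution, $s>1$ and $w=\beta+s(u-\beta)$. Then $w^+\in H^1_0(\Omega)$, and $\cN[w]\le a(g'+s(g-g')-w)$ by \eqref{conv}. Lemma \ref{sup}(ii) with $h=0$ gives $w\le\|g'\|_\infty+s\|(g-g')^+\|_\infty$. Dividing by $s$ and letting $s\to\infty$, we obtain \eqref{comp}. Uniqueness and continuity follow.

Let $\|g_n\|_\infty\le K$ and $u_n=Sg_n$. Then $|u_n|\le K$ and $|\cN[u_n]|\le2Ka$. Testing with $e^{2\mu_2u_n}-1$ bounds $u_n$ in $H^1_0(\Omega)$, so we may assume that $u_n$ converges in measure. Fix $s>1$ and let $w=u_j+s(u_n-u_j)$. Then $\cN[w]\le4sKa$, and the measure of $\{w>K+1\}\subset\{u_n-u_j>1/s\}$ tends to zero as $n,j\to\infty$. By Lemma \ref{sup}(ii), $w\le K+2$ for large $n,j$, whence $u_n-u_j\le(2K+2)/s$. So $(u_n)$ is a Cauchy sequence in $L^\infty(\Omega)$.
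\end{proof}

From now on $x_0$ is a Lebesgue point of $c$ with $c(x_0)>0$. Let $B_0=B(x_0,d(x_0)/8)$ and $\chi=\one_{B_0}$. For $\tau\ge0$, the solutions of
\begin{equation}\label{Pt}
\cN[u]=cu+f+\tau\chi,\qquad u\in X,
\end{equation}
are the fixed points of the compact map $T_\tau u=S\big(u+(cu+f+\tau\chi)/a\big)$.

Let $\beta$ be a strict supersolution of \eqref{P}. For $\sigma\in[0,1]$, the equation $u=T_0(\beta+\sigma(u-\beta))$ means
\begin{equation}\label{Ps}
\cN[u]=c\beta+f+c_\sigma(u-\beta),\quad u\in X,\qquad\mbox{where }c_\sigma=\sigma c-(1-\sigma)a .
\end{equation}
Note that $|c_\sigma|\le a$. By Lemma \ref{low} there is $C_0>0$ such that all solutions of \eqref{Pt} and \eqref{Ps} satisfy $\inf u>-C_0$. For $\psi\in L^\infty(\Omega)$ we introduce the bounded open set
$$
\cU(\psi)=\{u\in L^\infty(\Omega):\ \inf u>-C_0,\ \sup(u-\psi)<0\}.
$$

\begin{proposition}\label{deg1}
For small $\eps>0$ we have $\deg(I-T_0,\cU(\beta+\eps),0)=1$.
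\end{proposition}

\begin{proof}
We claim that, for small $\eps$, every solution of \eqref{Ps} with $u\le\beta+\eps$ satisfies $u\le\beta$. This suffices, since \eqref{Ps} is then an admissible homotopy to the constant map $T_0\beta$, and $T_0\beta\le\beta$ by \eqref{comp}.

If the claim fails, there are solutions $u_n$, with parameters $\sigma_n$, such that $0<\eps_n=\sup(u_n-\beta)\to0$. By Lemma \ref{S}, a subsequence converges uniformly to a solution $u\le\beta$ of \eqref{Ps}. The function $z=\beta-u\ge0$ is not identically zero, because $\beta$ does not solve \eqref{P}. It satisfies
$$
-Lz\ge-b|\nabla z|-az,\qquad b=|M(\nabla\beta+\nabla u)|\in L^2(\Omega).
$$
Testing with $\varphi^2/(z+\delta)$, where $\varphi\in C_c^\infty(\Omega)$ and $\delta>0$, we find
\begin{equation}\label{log}
\int_\Omega\varphi^2|\nabla\ln(1+z/\delta)|^2\le C\int_\Omega|\nabla\varphi|^2+(b^2+a)\varphi^2 .
\end{equation}
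Let $\delta\to0$. By the Poincar\'e inequality, in each ball $B\Subset\Omega$ either $z=0$ a.e.\ or $z>0$ a.e. As $\Omega$ is connected, $z>0$ a.e. Hence $|\{u_n>\beta\}|\to0$.

Set $K=\|\beta\|_\infty$ and $w_n=\beta+(2K+1)(u_n-\beta)/\eps_n$, so that $\sup w_n\ge K+1$. By \eqref{conv}, $\cN[w_n]\le c\beta+f+c_{\sigma_n}(w_n-\beta)$. The right-hand side is at most $Ca$ on $\{w_n>K\}\subset\{u_n>\beta\}$. Lemma \ref{sup}(ii) gives $\sup w_n\le K+o(1)$, a contradiction.
\end{proof}

\section{On the set where a solution is large}\label{local}

\begin{lemma}\label{loc}
Let $u\in Y$ and $\cN[u]=g\in L^p(\Omega)$. With $C=C(N,p,\lambda,\Lambda,\mu_1,\mu_2)$ we have:
\begin{itemize}
\item[(i)] $\int g\varphi^2\le C\int|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty(\Omega)$;
\item[(ii)] $\big(|B|^{-1}\int_B|u-u_B|^{2^*}\big)^{1/2^*}\le C\big(1+\|g^-\|_{L^{N/2}(2B)}^{1/2}\big)$ for each ball $B$ with $2B\subset\Omega$;
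\item[(iii)] $\sup_B|u-u_B|\le C$ if $B$ has radius $\rho$, $4B\subset\Omega$ and $\rho^{2-N/p}\|g\|_{L^p(4B)}\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Testing with $\varphi^2$ gives
$$
\frac{\lambda\mu_1}2\int_\Omega|\nabla u|^2\varphi^2+\int_\Omega g\varphi^2\le C\int_\Omega|\nabla\varphi|^2 .
$$
This implies (i) and, by the Sobolev--Poincar\'e inequality, (ii). In case (iii), (ii) bounds the BMO seminorm of $u$ in $2B$. By the John--Nirenberg inequality, $\int_{2B}e^{\kappa|u-u_B|}\le C|B|$ for some $\kappa>0$. Both functions $v=e^{\pm\mu_2(u-u_B)}$ satisfy $-Lv\le\mu_2|g|v$. The local maximum principle \cite[Theorem 4.1]{HL} gives $\sup_Bv\le C_s(|B|^{-1}\int_{2B}v^s)^{1/s}$ for every $s>0$, and we take $s=\kappa/\mu_2$.
\end{proof}

\begin{lemma}\label{point}
Assume (H2). There is $C$ such that, for all large $R$, every solution of \eqref{Pt} with $\tau\ge0$ and $u\le R$ satisfies
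\begin{equation}\label{pt}
\tau\le C\sqrt R,\qquad u\le C\big(k+\sqrt{Rk}+\sqrt R\ln R\big)\quad\mbox{a.e. in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{low}, $u\ge-C\ge-R$. So $g=cu+f+\tau\chi$ satisfies $g^-\le R|c|+|f|$. By the choice of $x_0$ there is $\varphi\in C_c^\infty(B_0)$ with $\int c\varphi^2>0$. Parts (i) and (ii) of Lemma \ref{loc} give
$$
u_{B_0}\int c\varphi^2+\tau\int\varphi^2\le C+\int|c|\,|u-u_{B_0}|\varphi^2\le C\sqrt R .
$$
Hence $u_{B_0}\le C\sqrt R$, $\tau\le C\sqrt R$ and $\|g\|_p\le CR$.

Let $x$ be a Lebesgue point of $u$. The infimum defining $k(x)$ is attained \cite{GO}. On a minimizing curve choose points $x_0,\dots,x_n=x$ with $k(x_i)=i/100$ for $i<n$, the last step having quasihyperbolic length at most $1/100$. Let $B_i=B(x_i,d(x_i)/8)$. Two consecutive balls have comparable radii, and their intersection contains a ball of comparable radius. On $2B_i$ we have $|k-i/100|\le1$. Therefore the balls $2B_i$ have bounded overlap, and the numbers $a_i=\|c\|_{L^{N/2}(2B_i)}$ satisfy
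$$
\sum_{i=0}^n(i+1)^{\frac N2-1}a_i^{\frac N2}\le C\int_\Omega|c|^{\frac N2}(1+k)^{\frac N2-1}\le C .
$$
By H\"older's inequality with exponents $N$ and $N/(N-1)$,
$$
\sum_{i=0}^n\sqrt{a_i}\le C\Big(\sum_{i=0}^n(i+1)^{-\frac{N-2}{2(N-1)}}\Big)^{\frac{N-1}N}\le C\sqrt{n+1}.
$$
Since $n\le100k(x)+1$, Lemma \ref{loc}(ii) yields
$$
|u_{B_n}-u_{B_0}|\le C\sum_{i=0}^n\big(1+\sqrt{Ra_i}\big)\le C\big(k(x)+\sqrt{Rk(x)}+\sqrt R\big).
$$
Finally we halve the radius of $B_n$ repeatedly. Each step changes the mean of $u$ by at most $C\sqrt R$. After at most $C\ln R$ steps Lemma \ref{loc}(iii) applies, and \eqref{pt} follows.
\end{proof}

\section{Construction of the barrier}\label{barrier}

The following proposition takes the place of an a priori bound.

\begin{proposition}\label{bar}
Assume (H2) and that \eqref{P} has a solution $u_0$. Then there exist $\psi\in L^\infty(\Omega)$, with $\inf\psi$ arbitrarily large, such that no solution of \eqref{Pt} with $\tau\ge0$ satisfies $\sup(u-\psi)=0$.
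\end{proposition}

We remove the source $f$ by subtracting $u_0$. Set
$$
\cM[v]=\cN[u_0+v]-\cN[u_0]=-Lv-2M\nabla u_0\cdot\nabla v-Q(\nabla v).
$$
This operator also satisfies \eqref{conv}. If $u$ solves \eqref{Pt}, then $v=u-u_0$ solves $\cM[v]=cv+\tau\chi$.

We shall combine supersolutions by taking power means of high order. These are close to the maximum. They are also homogeneous of degree one, so they respect the term $cv$ whatever the sign of $c$.

\begin{lemma}\label{mean}
Let $m>1$, $s\in[0,1]$, and let $w_1,w_2\in Y$ satisfy $w_i\ge(m+1)/\mu_1$. Then $w=(sw_1^m+(1-s)w_2^m)^{1/m}$ satisfies
$$
w^{m-1}\big(\cM[w]-cw\big)\ge s\,w_1^{m-1}\big(\cM[w_1]-cw_1\big)+(1-s)\,w_2^{m-1}\big(\cM[w_2]-cw_2\big).
$$
\end{lemma}

\begin{proof}
In terms of $W=w^m$ we have
$$
mw^{m-1}\big(\cM[w]-cw\big)=-LW-2M\nabla u_0\cdot\nabla W-mcW-F(x,W,\nabla W),
$$
$$
F(x,W,\xi)=\frac{W^{1/m}Q(\xi)-(m-1)A\xi\cdot\xi}{mW},
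$$
and the same holds for $w_1,w_2$. It is enough to show that $F$ is convex in $(W,\xi)$ in the region $W^{1/m}\ge(m+1)/\mu_1$. Diagonalizing $A(x)$ and $M(x)$ simultaneously, we write $mF=\sum_j\xi_j^2/\phi_j(W)$, where
$$
\phi_j(W)=\frac W{\nu_jW^{1/m}-m+1},\qquad\nu_j\ge\mu_1 .
$$
With $y=\nu_jW^{1/m}-m\ge1$ we have $\phi_j'(W)=\frac{m-1}m\,y(1+y)^{-2}$, which decreases in $y$. So $\phi_j$ is positive and concave, and $\xi_j^2/\phi_j(W)$ is convex.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bar}]
Throughout, $R$ is large and constants do not depend on $R$. Let $\mathcal S$ be the set of all $v=u-u_0$ such that $u$ solves \eqref{Pt} for some $\tau\ge0$ and $v\le R$. It contains $0$. By Lemma \ref{point}, applied with $2R$, there is $\eps_0>0$ such that every $v\in\mathcal S$ satisfies
\begin{equation}\label{G}
v\le R/8\quad\mbox{outside }\ G_R=\{k>\eps_0R\}.
\end{equation}
Note that $|G_R|\to0$ as $R\to\infty$, and that $\chi=0$ on $G_R$.

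\smallskip
{\it Step 1. A class of approximate supersolutions.} Let $m=\mu_1R/4-1$. Denote by $\cK$ the set of $w\in Y$ such that $R/4\le w\le R+1$ in $\Omega$, $w\le R/3$ outside $G_R$, and
\begin{equation}\label{K}
w^{m-1}\big(\cM[w]-cw\big)\ge-2R\,(R/4)^{m-1}c^+ .
\end{equation}
By Lemma \ref{mean}, $\cK$ is stable under power means of order $m$.

Let $j(s)=\mu_1^{-1}\ln(e^{\mu_1s}+e^{\mu_1R/4})\ge s$. We claim that $j(v)\in\cK$ for every $v\in\mathcal S$. The pointwise bounds follow from $v\le R$ and \eqref{G}. Since $0<j'<1$ and $j''=\mu_1j'(1-j')$,
$$
\cM[j(v)]=j'\cM[v]+j'(1-j')\big(Q(\nabla v)-\mu_1A\nabla v\cdot\nabla v\big)\ge c\,vj'(v).
$$
Moreover $j-sj'=j(1-j')-\mu_1^{-1}j'\ln j'$, so that $0\le j-sj'\le(j+\mu_1^{-1})(1-j')$. Finally, the inequality $x-1\ge\ln x$ with $x=4j/R$ gives
$$
1-j'=e^{-\mu_1(j-R/4)}\le\Big(\frac R{4j}\Big)^{m+1}\le\Big(\frac R{4j}\Big)^{m-1}.
$$
These three facts give \eqref{K} for $w=j(v)$.

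\smallskip
{\it Step 2. An almost maximal element.} Let $\sigma=R^{-3/\vartheta}$, with $\vartheta$ as in \eqref{lin}. Choose $\Psi\in\cK$ such that
$$
\int_\Omega\ln\Psi^m\ge\sup_{w\in\cK}\int_\Omega\ln w^m-\sigma .
$$
For $w\in\cK$, comparison with $((1-\sigma)\Psi^m+\sigma w^m)^{1/m}\in\cK$ gives
$$
\int_\Omega\ln\big(1-\sigma+\sigma(w/\Psi)^m\big)\le\sigma .
$$
The integrand is at least $\ln(1-\sigma)$ everywhere, and at least $\ln(1-\sigma)+\ln2$ on $E=\{(w/\Psi)^m>1/\sigma\}$. Hence $|E|\le C\sigma$. Outside $E$ we have $w\le\sigma^{-1/m}\Psi\le\Psi+C\ln R$. Taking $w=j(v)$, we obtain for each $v\in\mathcal S$ a set $E_v$ with
\begin{equation}\label{dom}
|E_v|\le CR^{-3/\vartheta},\qquad v\le\Psi+C_1\ln R\quad\mbox{outside }E_v .
\end{equation}

\smallskip
{\it Step 3. A band on which $c$ is negligible.} By (H2) and Fubini's theorem, the function $R\mapsto R^{N/2-2}\int_{G_R}|c|^{N/2}$ is integrable at infinity. Since $1/(R\ln R)$ is not,
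\begin{equation}\label{seq}
R^{\frac N2-1}\ln R\int_{G_R}|c|^{\frac N2}\to0
\end{equation}
along a sequence $R\to\infty$. From now on $R$ belongs to this sequence.

Let $\ell=K\ln R$, with a constant $K$ to be fixed in Step 4. The interval $(R/2,3R/4)$ contains at least $R/(10\ell)$ disjoint open intervals of length $2\ell$, and $\{\Psi>R/2\}\subset G_R$. So for one of these intervals, say $(t-\ell,t+\ell)$, the set $D=\{|\Psi-t|<\ell\}$ satisfies
$$
\int_D|Rc|^{\frac N2}\le10K\,R^{\frac N2-1}\ln R\int_{G_R}|c|^{\frac N2}.
$$
By \eqref{seq}, $h=(Rc^++f^+)\one_D$ tends to zero in $L^{N/2}(\Omega)$, and $\|h\|_p\le R\|a\|_p$. For large $R$, Lemma \ref{sup}(i) with $\delta=1/2$ gives $\zeta$ with $\cN[\zeta]\ge h$ and $0\le\zeta\le C\ln R$. Set $z=t+\zeta-u_0$. Then $R/4\le z\le R$ and
\begin{equation}\label{z}
\cM[z]-cz\ge h-c(t+\zeta)-f\ge-Ra\,\one_{\Omega\setminus D}.
\end{equation}

\smallskip
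{\it Step 4. Gluing.} Let $\Theta=((\Psi^m+z^m)/2)^{1/m}$. After enlarging $C_1$, independently of $K$, we have
\begin{equation}\label{Th}
|z-t|\le C_1\ln R,\qquad\max(\Psi,z)-C_1\le\Theta\le R+1 .
\end{equation}
Fix $K=\max(4C_1,30/\mu_1)$. By Lemma \ref{mean}, \eqref{K} and \eqref{z}, $\cM[\Theta]\ge c\Theta-e$, where
$$
e=Ra\Big[\Big(\frac R{4\Theta}\Big)^{m-1}+\frac12\Big(\frac z\Theta\Big)^{m-1}\one_{\Omega\setminus D}\Big].
$$
Both terms in the bracket are at most $1$. The first is exponentially small in $R$, because $\Theta\ge R/3$. On $\{\Psi\ge t+\ell\}$ we have $\Theta-z\ge\ell/2$, and therefore
$$
\Big(\frac z\Theta\Big)^{m-1}\le\exp\Big(-\frac{(m-1)\ell}{2(R+1)}\Big)\le R^{-\mu_1K/10}\le R^{-3}.
$$
Thus
\begin{equation}\label{e}
e\le2Ra\ \mbox{ in }\Omega,\qquad e\le R^{-2}a\ \mbox{ on }\{\Psi>t-\ell\}.
\end{equation}

\smallskip
{\it Step 5. Conclusion.} Let $l=\|u_0\|_\infty$, $s=R/2$ and
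$$
\psi=u_0+\Big(1-\frac1s\Big)\Theta+\frac{2l+1}s .
$$
By \eqref{Th}, $\psi\ge R/4$ and $\psi-u_0\le R$. Suppose that a solution $u$ of \eqref{Pt} satisfies $\sup(u-\psi)=0$. Then $v=u-u_0\in\mathcal S$. The function $w=\Theta+s(v-\Theta)$ satisfies $\sup w=2l+1$ and $w^+\in H^1_0(\Omega)$, and by \eqref{conv}
\begin{equation}\label{w}
\cN[u_0+w]\le c(u_0+w)+f+s\tau\chi+se .
\end{equation}
On the set $O=\{u_0+w>l\}$ we have $w>0$, and so $v>(1-1/s)\Theta\ge t-2C_1\ln R$. By \eqref{G}, $O\subset G_R$, hence $\chi=0$ on $O$. By \eqref{dom}, $\Psi>t-\ell$ on $O\setminus E_v$. In view of \eqref{e}, the right-hand side of \eqref{w} is bounded on $O$ by
$$
\tilde h=Ca\,\one_{G_R}+R^2a\,\one_{E_v}.
$$
With $r$ as in \eqref{lin}, $\|\tilde h\|_r\le C(|G_R|^\vartheta+R^2|E_v|^\vartheta)\to0$, uniformly in $v$. Lemma \ref{sup}(ii), with $r$ in place of $p$, gives $\sup(u_0+w)\le l+1/2$ for large $R$. This contradicts $\sup w=2l+1$.
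\end{proof}

\section{Proofs of the positive results}\label{proofs}

\noindent{\it Proof of Theorem \ref{t1}.} If $u_1\ne u_2$ are solutions, then $(u_1+u_2)/2$ is a strict supersolution, by \eqref{conv}.

Conversely, let $\beta$ be a strict supersolution. Proposition \ref{deg1} gives a solution $u_0\in\cU(\beta+\eps)$. Take $\psi$ from Proposition \ref{bar} with $\inf\psi>\sup\beta+\eps$. No $T_\tau$ with $\tau\ge0$ has a fixed point on $\partial\,\cU(\psi)$. By Lemma \ref{point}, $T_\tau$ has no fixed point in $\cU(\psi)$ when $\tau$ is large. Hence $\deg(I-T_0,\cU(\psi),0)=0$. The degree on $\cU(\psi)\setminus\overline{\cU(\beta+\eps)}$ is therefore $-1$, and this set contains a second solution. \qed

\medskip
\noindent{\it Proof of Theorem \ref{t2}.} In each case we exhibit a strict supersolution.

(i) Define $\delta>0$ by $\mu_2\|f^+\|_{N/2}=(1-2\delta)\lambda C_N$. With $C$ from Lemma \ref{sup}, let $\rho=1+C\ln(2+\|f^+\|_p)$. Choose $\overline c$ so that $\|c^+\|_p<\overline c$ implies $\rho\|c^+\|_p\le1$ and $\mu_2\rho\|c^+\|_{N/2}\le\delta\lambda C_N$. Apply Lemma \ref{sup}(i) to $h=f^++\rho c^+$. Then $\beta=1+\zeta$ satisfies $1\le\beta\le\rho$ and $\cN[\beta]\ge h\ge c\beta+f$. It is strict because $\beta\notin H^1_0(\Omega)$.

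(ii) Take $\beta=0$.

(iii) Let $\beta$ be the given solution. Then $\beta\not\equiv0$ and $-L\beta\ge-a\beta$, so $\beta>0$ a.e., by the argument following \eqref{log}. Hence $\cN[\beta]-c\beta-f=(\gamma-1)c^+\beta\gneqq0$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{t4}.} The lower bound is Lemma \ref{low}. Let $u$ be a solution with $R=\sup u$ large. The hypothesis implies (H2), so by Lemma \ref{point} there is $\eps_0>0$ such that $\{u>R/2\}\subset\{k>\eps_0R\}$. The function
$$
h=(Rc^++f^+)\one_{\{k>\eps_0R\}}\le(\eps_0^{-1}k|c|+|f|)\one_{\{k>\eps_0R\}}
$$
tends to zero in $L^{N/2}(\Omega)$ as $R\to\infty$. Lemma \ref{sup}(ii) gives $R\le R/2+C\ln R$, which bounds $R$. \qed

\section{A domain in which the solution is unique}\label{example}

Let $\omega$ be the unit ball of $\R^{N-1}$. Let $\lambda_1>1$ be its first Dirichlet eigenvalue and $\phi>0$ the eigenfunction with $\int_\omega\phi^2=1$. Recall that $\phi$ is radial and $\nabla\phi\ne0$ for $0<|y|\le1$. Points of $\R\times\omega$ are written $(t,y)$. A function is called {\it periodic} if it is smooth on $\R\times\overline\omega$ and $1$-periodic in $t$. We may assume $\eta\le1/2$.

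The first lemma produces the coefficient $\mu$. The inequality in \eqref{cell} expresses the drift mentioned in Section \ref{frame}.

\begin{lemma}\label{drift}
There exist periodic functions $\mu,G,J$, with $\|\mu-1\|_\infty<\eta$, $|J|+|\nabla J|\le1/2$, and $\mu=1$, $G=0$ for $|y|$ near $1$, such that $V=\ln\phi+G$ and $\Xi=t+J$ satisfy in $\R\times\omega$
\begin{equation}\label{cell}
-\Delta V-\mu|\nabla V|^2=\lambda_1,\qquad C^{-1}\le-\Delta\Xi-2\mu\nabla V\cdot\nabla\Xi\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf e=\nabla\ln\phi$ and $L_0=\Delta+2\mathbf e\cdot\nabla=\phi^{-2}\mathrm{div}(\phi^2\nabla\,\cdot\,)$, and write $\langle F\rangle=\int_{(0,1)\times\omega}F\phi^2$. Given $\psi\in C_c^\infty((0,1)\times(\omega\setminus\{0\}))$, extended periodically, set
$$
G_1=L_0\psi,\qquad J_1=-2\psi_t,\qquad\nu=-|\mathbf e|^{-2}L_0G_1,\qquad F=\nu\,\Delta\psi_t+\nabla G_1\cdot\nabla J_1 .
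$$
Note that $L_0J_1=-2\partial_tG_1$ and $\partial_tG_1+\mathbf e\cdot\nabla J_1=\Delta\psi_t$.

We first choose $\psi$ so that $\langle F\rangle<0$. We have $\langle\nabla G_1\cdot\nabla J_1\rangle=2\langle G_1\partial_tG_1\rangle=0$. Put $P=\Delta\psi$ and $W=\phi^4/|\nabla\phi|^2$. Then $L_0^2\psi=\Delta P+4\mathbf e\cdot\nabla P$, up to terms with at most two derivatives of $\psi$. Since $W$ does not depend on $t$, an integration by parts gives
$$
\langle F\rangle=-\int W\,L_0^2\psi\;P_t=-\int(4W\mathbf e-\nabla W)\cdot\nabla P\;P_t+O\big(\|\psi\|_{H^2}\|\psi\|_{H^3}\big),
$$
with a constant depending only on the support of $\psi$. Here $4W\mathbf e-\nabla W=W\nabla\ln|\nabla\phi|^2$. Take $\psi=\psi_0\cos(n(t+y_1))$, where $\psi_0\not\equiv0$ is supported in the set where $\partial_{y_1}|\nabla\phi|>0$. This set is not empty, because $\nabla\phi(0)=0$. Then
$$
\langle F\rangle=-4n^6\int W\,\big(\partial_{y_1}\ln|\nabla\phi|^2\big)\,\psi_0^2\sin^2(n(t+y_1))+O(n^5),
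$$
which is negative for large $n$. We fix such a $\psi$.

The kernel of $\Delta+\lambda_1$ on periodic functions vanishing at $|y|=1$ is spanned by $\phi$. So there is such a function $H$ with $(\Delta+\lambda_1)H=2\phi(\langle F\rangle-F)$. The quotient $J_2=H/\phi$ is smooth up to the boundary, and $L_0J_2=2(\langle F\rangle-F)$.

For small $\sigma>0$ let $G=\sigma G_1$ and $J=\sigma J_1+\sigma^2J_2$. Let $\mu=1$ outside the support of $\psi$, and on this support let
$$
\mu=\frac{|\mathbf e|^2-\sigma\Delta G_1}{|\mathbf e+\sigma\nabla G_1|^2}=1+\sigma\nu+O(\sigma^2).
$$
Then $\mu$ is periodic. The equation in \eqref{cell} holds because $-\Delta\ln\phi=\lambda_1+|\mathbf e|^2$. Since $\mathbf e\cdot\nabla t=0$, we have, uniformly in $\R\times\omega$,
\begin{align*}
\Delta\Xi+2\mu\nabla V\cdot\nabla\Xi&=L_0\Xi+2\big((\mu-1)\mathbf e+\sigma\mu\nabla G_1\big)\cdot\nabla\Xi\\
&=\sigma(L_0J_1+2\partial_tG_1)+\sigma^2(L_0J_2+2F)+O(\sigma^3)\\
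&=2\sigma^2\langle F\rangle+O(\sigma^3).
\end{align*}
It remains to take $\sigma$ small.
\end{proof}

Set $\cN_0[v]=-\Delta v-\mu|\nabla v|^2$. For $\theta\in\R$ and $h\in C^2(\R)$, \eqref{cell} gives
\begin{equation}\label{N0}
\cN_0[\theta V+h(\Xi)]=\theta\lambda_1+\theta(1-\theta)\mu|\nabla V|^2+h'D_\theta-(h''+\mu h'^2)|\nabla\Xi|^2,
\end{equation}
where $D_\theta=-\Delta\Xi-2\theta\mu\nabla V\cdot\nabla\Xi$. By \eqref{cell}, $\nabla V\cdot\nabla\Xi$ is bounded. Hence $C^{-1}\le D_\theta\le C$ for all $\theta$ near $1$.

\medskip
\noindent{\it Proof of Theorem \ref{t3}.} The construction has two parameters, $\eps$ small and $T$ large, with $\eps\le1\le\eps T$. We choose $T$ last. The constants $C,C_i,\delta_0$ below depend on neither of them.

\smallskip
{\it Step 1. The domain.} If $p=\infty$ let $b=1/2$. Otherwise choose $b\in[\frac12,\frac{p-1}{2p-N})$ with $Nb-1>q$, which is possible because $N\frac{p-1}{2p-N}-1=q^*(p)$. Let $Z=(T,\infty)\times\omega$ and
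$$
r(t)=t^{-b},\qquad\alpha(t)=\sqrt T+\int_T^tr,\qquad\Gamma(\alpha)=\alpha^{-1/4}(\cos\sqrt\alpha,\sin\sqrt\alpha,0,\dots,0)\in\R^{N-1}.
$$
Writing $w=\Gamma(\alpha(t))+r(t)y$, we wind the half-cylinder around a circle by the map
$$
\Phi(t,y)=\big((1+w_1)\cos\alpha(t),\ (1+w_1)\sin\alpha(t),\ w_2,\dots,w_{N-1}\big),\qquad\Omega=\Phi(Z).
$$
The Euclidean metric pulls back to $r^2\mathsf g$, where
$$
\mathsf g=(1+w_1)^2dt^2+\big|dy+(\Gamma'(\alpha)-by/t)\,dt\big|^2 .
$$
As $T\to\infty$, $\mathsf g$ tends to the Euclidean metric uniformly on $Z$, together with its first derivatives.

The map $\Phi$ is injective for large $T$. Indeed, suppose that $\Phi(t,y)=\Phi(t',y')$ with $t<t'$, and write $\alpha=\alpha(t)$, $\tilde\alpha=\alpha(t')$. Then $\tilde\alpha\ge\alpha+2\pi$ and $|\Gamma(\tilde\alpha)-\Gamma(\alpha)|\le2r(t)\le4/\alpha$. On the other hand $|\Gamma(\tilde\alpha)-\Gamma(\alpha)|\ge\alpha^{-3/4}/C$. This follows by comparing the moduli if $\sqrt{\tilde\alpha}-\sqrt\alpha\ge1$, and the arguments if $\alpha^{-1/2}\le\sqrt{\tilde\alpha}-\sqrt\alpha\le1$. The two bounds are incompatible, since $\alpha\ge\sqrt T$. So $\Omega$ is a bounded domain, and we identify functions on $\Omega$ and on $Z$.

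We take $\mu$ from Lemma \ref{drift} and
$$
c=\frac1{\eps\,t\,r(t)^2}=\frac{t^{2b-1}}\eps .
$$
For $P=(t,y)\in Z$ we have $d(\Phi(P))\ge r(t)\dist(P,\partial Z)/2$. With base point $\Phi(T+1,0)$ this gives $k\le C(t+|\ln\dist(P,\partial Z)|)$. The volume element is comparable to $t^{-Nb}dt\,dy$. Hence $k\in L^q(\Omega)$, and
$$
\int_\Omega c^{\frac N2}k^s\le C(s)\,\eps^{-\frac N2}\int_T^\infty t^{s-\frac N2}dt<\infty\qquad\mbox{for }0\le s<\frac N2-1 .
$$
For fixed $\eps$ and $T\to\infty$, both $|\Omega|$ and $\|c\|_{N/2}$ tend to zero, and $\|c\|_p$ stays bounded by the choice of $b$. So $|\Omega|^{2/N-1/p}\|c\|_p\to0$. This quantity is invariant under the dilations $\Omega\to\rho\Omega$, $c\to\rho^{-2}c(\cdot/\rho)$, $\mu\to\mu(\cdot/\rho)$, which preserve \eqref{hom} and $k$. A dilation therefore gives $|\Omega|=1$ and $\|c\|_p<\eta$. It remains to prove uniqueness, which we do before dilating.

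Let $u$ be a bounded solution of \eqref{hom}. Testing with $u^-$ and using $\|c\|_{N/2}<C_N$, we get $u\ge0$. By local regularity \cite{LU}, $u$ is smooth in $Z$, continuous on $\overline Z$ and zero on $\partial Z$. Multiplied by $r^2$, the equation reads
\begin{equation}\label{NT}
\cN_T[u]=\frac u{\eps t}\quad\mbox{in }Z,\qquad\cN_T[v]=-\Delta_Tv-\mu|\nabla v|_{\mathsf g}^2,
\end{equation}
where $\Delta_Tv=\Delta_{\mathsf g}v+(N-2)\langle\nabla\ln r,\nabla v\rangle_{\mathsf g}$. As $T\to\infty$ we have, uniformly in $Z$,
\begin{equation}\label{pert}
|\cN_T[v]-\cN_0[v]|\le o(1)\big(|D^2v|+|\nabla v|+|\nabla v|^2\big).
\end{equation}
Since $u$ is bounded, $z=\max_{\overline Z}u/(\eps t)$ is attained.

\smallskip
{\it Step 2. There is $\delta_0>0$ such that $z\le\lambda_1+\delta_0$ implies $u=0$.} Fix a smooth convex function $h_0$ with $h_0=0$ on $(-\infty,0]$ and $h_0'=1$ on $[1,\infty)$. Use \eqref{N0} with $h=\delta h_0(\cdot-n)$, $n\in\mathbb Z$, and $\theta<1$ near $1$. The result is at least $\theta\lambda_1-C\delta$ everywhere, and at least $\theta\lambda_1+\delta/C-C\delta^2$ where $\Xi\ge n+1$. We fix $\delta$ and then $\theta$ so that these two numbers are at least $3\lambda_1/4$ and $\lambda_1+3\delta_0$ respectively, for some $\delta_0>0$.

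To get a function which is bounded below, we set
$$
\overline v_n=\theta\big(\ln(1+\phi/\kappa)+G+\|G\|_\infty\big)+\delta h_0(\Xi-n)\ge0,\qquad\kappa>0 .
$$
For $|y|$ near $1$,
$$
\cN_0[\overline v_n]\ge\theta(1-\theta)\frac{|\nabla\phi|^2}{(\phi+\kappa)^2}-\frac C{\phi+\kappa}-C .
$$
So there is $\phi_0>0$ such that $\cN_0[\overline v_n]\ge\lambda_1+3\delta_0$ whenever $\phi\le\phi_0$ and $\kappa\le\phi_0$. On $\{\phi\ge\phi_0\}$, $\cN_0[\overline v_n]$ converges uniformly to \eqref{N0} as $\kappa\to0$. We fix $\kappa$ small. The first and second derivatives of $\overline v_n$ are then bounded, and \eqref{pert} gives, for large $T$ and all $n$,
$$
\cN_T[\overline v_n]>\lambda_1/2\ \mbox{ in }Z,\qquad\cN_T[\overline v_n]>\lambda_1+\delta_0\ \mbox{ in }Z\cap\{\Xi\ge n+1\}.
$$

We show by induction that $u\le\lambda_1\eps t/2$ on $Z\cap\{\Xi\le n+1\}$. For $n=0$ this set is empty. If the statement holds for $n$, then $\cN_T[u]<\cN_T[\overline v_n]$ throughout $Z$, so $u-\overline v_n$ has no interior maximum. This difference is nonpositive on $\partial Z$ and tends to $-\infty$ as $t\to\infty$. Hence $u\le\overline v_n\le C_1$ on $Z\cap\{\Xi\le n+2\}$, with $C_1$ independent of $n$. If $\lambda_1\eps T\ge2C_1$, the statement follows for $n+1$.

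The induction also gives $u\le C_1$ in $\Omega$. Then $v=e^{2u}-1\ge0$ satisfies $-\Delta v\le2cue^{2u}\le e^{2C_1}cv$ in $\Omega$. For large $T$ we have $e^{2C_1}\|c\|_{N/2}<C_N$, and so $v=0$.

\smallskip
In the remaining steps we assume $z>\lambda_1+\delta_0$ and reach a contradiction. Let $z$ be attained at $P_0=(t_0,y_0)\in Z$, and set $U=u(P_0)=z\eps t_0\ge1$. Let $n$ be the integer in $[t_0,t_0+1)$, and put $\tilde u(t,y)=u(t+n,y)$ on $Z_0=(0,\infty)\times\omega$.

\smallskip
{\it Step 3. Estimates near $P_0$.} We claim that, for each compact $K\subset Z_0$,
\begin{equation}\label{har}
z\le C_2,\qquad\tilde u\ge U-C(K)\ \mbox{ on }K .
\end{equation}
In $Z\cap B(P_0,2/z)$ we have $u\le U+2$. There $v=e^{2(u-U)}-e^{-2U}$ satisfies $0\le v\le e^4$ and $-\Delta_Tv\le2e^4z$. Also $v=0$ on $\partial Z$ and $v(P_0)\ge1/2$. We dilate by the factor $z$ and use the exterior sphere barrier for the convex set $Z$. This gives $v(P_0)\le Cz\dist(P_0,\partial Z)$, so $\dist(P_0,\partial Z)\ge1/(Cz)$.

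Since $0\le cu\le z/r^2$, Lemma \ref{loc}(iii), applied in $\Omega$, bounds the oscillation of $u$ on every ball of $Z$ with centre $P$ and radius $C^{-1}\min(\dist(P,\partial Z),z^{-1/2})$. The segment from $P_0$ to a point of $K+(n,0)$ is covered by a chain of at most $C(K)(\sqrt z+\ln z)$ such balls. Hence $\tilde u\ge U-C(K)\sqrt z$ on $K$.

Now let $K$ be a fixed closed ball in $Z_0$. Lemma \ref{loc}(i), with a cut-off function supported in $\Phi(K+(n,0))$, gives $\min_K\tilde u\le C\eps t_0$. Thus $z\eps t_0\le C\eps t_0+C\sqrt z$. As $\eps t_0\ge1$, $z$ is bounded, and \eqref{har} follows.

\smallskip
{\it Step 4. A higher peak further along the tube.} Fix $\rho\in C^\infty(0,\infty)$ with $\rho(t)=3\ln t$ near $0$ and $\rho=0$ on $[1,\infty)$. For $\ell\ge1$ define on $Z_0$
$$
\underline v=\theta V+h(\Xi)+\rho(t),\qquad h(s)=\delta\Big(s-\frac{s^2}{2\ell}\Big),
$$
with new constants $\theta>1$ and $\delta>0$. For $t\ge1$ we have $h'(\Xi)\le\delta$ and $|h''|\le\delta$. Since $D_\theta$ is positive and bounded, \eqref{N0} gives there
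$$
\cN_0[\underline v]\le\theta\lambda_1+C\delta-\tfrac12(\theta-1)|\nabla V|^2-\tfrac18h'(\Xi)^2 .
$$
We fix $\theta$ and $\delta$ so that $\theta\lambda_1+C\delta\le\lambda_1+\delta_0/4$. For $t\ge1$, the bracket in \eqref{pert} is at most $C(1+|\nabla V|^2+h'^2)$. For $t\le1$, the function $\rho$ adds at most $Ct^{-2}$ to this bracket, and it adds $-\rho''-\mu\rho'^2+O(1/t)\le C-t^{-2}$ to $\cN_0[\underline v]$. So for large $T$, with $C$ independent of $\ell$,
\begin{equation}\label{sub}
\cN_T[\underline v]\le\begin{cases}\lambda_1+\delta_0/2-C^{-1}\big(|\nabla V|^2+h'(\Xi)^2\big)&\mbox{if }t\ge1,\\[2pt] C-C^{-1}\big(|\nabla V|^2+t^{-2}\big)&\mbox{if }t\le1.\end{cases}
\end{equation}
Here the coefficients of $\cN_T$ are translated by $n$, which leaves $\mu$ unchanged.

The function $\tilde u-\underline v$ tends to $+\infty$ at $\partial Z_0$ and at infinity. So it attains its minimum at a point $P=(t,y)\in Z_0$, and by \eqref{NT}
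\begin{equation}\label{touch}
0\le\frac{\tilde u(P)}{\eps(t+n)}\le\cN_T[\underline v](P).
\end{equation}
Suppose that $t\ge1$. By \eqref{sub} and \eqref{touch}, $P$ lies in a compact subset of $Z_0$ which depends only on $\ell$. Then \eqref{har} gives
$$
\frac{\tilde u(P)}{\eps(t+n)}\ge\frac{(\lambda_1+\delta_0)\eps t_0-C(\ell)}{\eps(t_0+C(\ell))}>\lambda_1+\frac{\delta_0}2,
$$
provided $T$ is large in terms of $\ell$ and $\eps$. This contradicts \eqref{sub} and \eqref{touch}.

Hence $t<1$, and now \eqref{sub} and \eqref{touch} confine $P$ to a compact set independent of $\ell$. By \eqref{har}, $\tilde u-\underline v\ge U-C$ in $Z_0$, with $C$ independent of $\ell$. We evaluate this at $(\ell,0)$, where $\underline v\ge\delta\ell/2-C$ and
$$
\tilde u\le z\eps(n+\ell)\le U+C_2\eps(\ell+1).
$$
We obtain $\delta\ell/2\le C_3+C_2\eps(\ell+1)$, with $C_3$ independent of $\ell,\eps,T$. This is impossible if we first choose $\ell$ with $\delta\ell/2>C_3+1$, then $\eps=1/(C_2(\ell+1))$, and finally $T$ large. So $z\le\lambda_1+\delta_0$, and $u=0$ by Step 2. \qed

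\section{Final Remarks}\label{final}

Theorem \ref{t4} extends to the equation $-Lu=cu+H(x,u,\nabla u)$ whenever
\begin{equation}\label{genH}
\mu_1A\xi\cdot\xi-f(x)\le H(x,s,\xi)\le\mu_2A\xi\cdot\xi+f(x),\qquad0\le f\in L^p(\Omega).
\end{equation}
Indeed, each solution solves a problem \eqref{P} with $M=\mu(x)A$, $\mu_1\le\mu\le\mu_2$, and with a source bounded in modulus by $f$. Our constants are uniform over such problems. By contrast, Section \ref{barrier} combines different solutions, and uses that they share the same quadratic form $Q$.

\begin{open}
Does the analogue of Theorem \ref{t2}(i) hold under (H2) for every Carath\'eodory function $H$ satisfying \eqref{genH}?
\end{open}

When $N=2$ the exponent of $k$ in (H2) vanishes. Our proof does not cover this case, since it relies on the Sobolev inequality with exponent $2^*$.

\begin{open}
Does Theorem \ref{t1} hold in every bounded plane domain, for $c,f\in L^p(\Omega)$ with $p>1$?
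\end{open}

\end{document}
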